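\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Open multiplication, commutativity and stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a unital complex Banach algebra has uniformly open multiplication if and only if it is isomorphic to $C(X)$ for a compact space $X$ of covering dimension at most one. The same description, with $C_0(X)$, holds for all commutative Banach algebras. A unital Banach algebra whose multiplication is merely open is shown to be commutative modulo its radical. We then determine all C*-algebras with open multiplication. For them openness is automatically uniform, and a $\sigma$-unital C*-algebra without characters has open multiplication precisely when it is stable. We also answer in the negative the questions of Draga and Kania on biduals, extensions and projective tensor products.
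\end{abstract}
\maketitle

\section{Introduction}

Multiplication of complex numbers is an open map, whereas multiplication of $2\times2$ matrices is not (see Behrends \cite{be} for a detailed analysis). Draga and Kania \cite{dk} asked what lies behind such examples, and showed that a unital Banach algebra with open multiplication must have dense invertible group. Progress on the question has mostly concerned particular families of algebras. Following Komisarski's work on real scalars \cite{ko}, Kania and Ma\'slany \cite{km} proved that the complex algebra $C(X)$ has open, equivalently uniformly open, multiplication exactly when $\dim X\le1$. Multiplication is open in algebras of functions of bounded variation \cite{cks}. Recently, Flores \cite{fl} showed that it is not open in $\ell_1(G)$ when $G$ is non-Abelian or has an element of infinite order.\smallskip

Our first aim is to show that the examples of Kania and Ma\'slany are the only unital ones with uniformly open multiplication. We prove that \emph{a unital or commutative Banach algebra has uniformly open multiplication if and only if it is isomorphic to $C_0(X)$ for a locally compact space $X$ with $\dim X\le1$} (Theorem~\ref{uniform}). No involution, semisimplicity or approximate identity is assumed. Without uniformity a strong restriction survives: \emph{every unital Banach algebra with open multiplication is commutative modulo its radical} (Theorem~\ref{radical}). The closest earlier result is an observation of Flores \cite[Lemma 2.4]{fl}, from which it follows that $ab=0$ implies $ba=0$ in such algebras. Our theorem needs no zero divisors, and it contains the non-Abelian half of his theorem because $\ell_1(G)$ is semisimple.\smallskip

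Our second aim is to explain what happens in the absence of a unit. Here non-commutative examples abound, the simplest being the compact operators on $\ell_2$; we are not aware of any earlier one. We characterise \emph{all C*-algebras with open multiplication} (Theorem~\ref{cstar}): the character space must have dimension at most one, and the commutator ideal must satisfy a relative form of the stability criterion of Hjelmborg and R{\o}rdam \cite{hr}. In particular, \emph{a $\sigma$-unital C*-algebra without characters has open multiplication if and only if it is stable} (Corollary~\ref{stable}). Thus stability can be recognised from a topological property of the product map.\smallskip

The restrictions on non-commutative algebras with open multiplication come, in both cases, from a single algebraic identity, which we isolate in Section~\ref{pairs}. In Section~\ref{permanence} we answer the permanence questions from \cite[Section 5]{dk} for open, uniformly open and weakly open multiplication alike. We do not classify the commutative algebras whose multiplication is open but not uniformly so, and we do not know whether the radical may be omitted from Theorem~\ref{radical}.

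\section{Preliminaries}

All algebras are complex, identities have norm one, and topological spaces are Hausdorff. We put $A^\sharp=A$ if $A$ is unital; otherwise $A^\sharp$ is the unitisation of $A$.

\subsection{Open and uniformly open multiplication}
Let $A$ be a Banach algebra. The equation $(a+u)(b+v)=ab+h$ may be written as
\begin{equation}\label{main}
av+ub+uv=h.
\end{equation}
Multiplication is \emph{open at $(a,b)$} if for each $\eps>0$ there is $\delta>0$ such that, whenever $\|h\|\le\delta$, equation \eqref{main} has a solution $u,v\in A$ with $\|u\|,\|v\|\le\eps$. It is \emph{open} if it is open at every pair, and \emph{uniformly open} if moreover $\delta$ may be chosen independently of the pair. It is \emph{weakly open} if the product of any two non-empty open sets has non-empty interior.

\begin{lemma}\label{scale}
For a Banach algebra $A$ the following are equivalent:
\begin{enumerate}
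\item[(i)] $A$ has uniformly open multiplication;
\item[(ii)] there is $C\ge1$ such that for all $a,b,h\in A$ equation \eqref{main} has a solution with $\|u\|,\|v\|\le C\|h\|^{1/2}$;
\item[(iii)] there is $C\ge1$ such that for all $a,b,h\in A$ with $\|h\|\le1$ and all $\eta>0$ there are $u,v\in A$ with $\|u\|,\|v\|\le C$ and $\|av+ub+uv-h\|<\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Equation \eqref{main} is preserved when $a,b,u,v$ are multiplied by $\rho>0$ and $h$ by $\rho^2$. Hence (i), used with $\eps=1$, implies (ii), which clearly implies (iii). By the same scaling, (iii) implies that the closure of the product of the open $\eps$-balls around $a$ and $b$ contains the ball of radius $(\eps/2C)^2$ around $ab$. By Schauder's lemma \cite[Lemma 2.1]{dk}, a continuous map on a complete metric space that is uniformly almost open in this sense is uniformly open.
\end{proof}

The derivative of multiplication at $(a,b)$ is $(u,v)\mapsto av+ub$. By Graves' theorem \cite{gr}, a continuously differentiable map between Banach spaces is open at each point where its derivative is onto. Therefore
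\begin{equation}\label{graves}
aA+Ab=A\quad\Longrightarrow\quad\text{multiplication is open at }(a,b).
\end{equation}

\subsection{Banach algebras}
The following facts are taken from \cite[Lemma 3.1, Corollary 3.3, Propositions 2.4 and 4.1]{dk}, except for the last assertion, which is \cite[Lemma 2.4]{fl}.

\begin{proposition}\label{known}
Open and uniformly open multiplication each pass to quotients and to isomorphic Banach algebras, and uniformly open multiplication passes to ultrapowers. If $A$ is unital and has open multiplication, then the invertible elements are dense in $A$, the equality $ab=1$ implies $ba=1$, and $ab=0$ implies $ba=0$.
\end{proposition}

For the last assertion, take $a_n\to a$, $b_n\to b$ and non-zero scalars $\delta_n\to0$ with $a_nb_n=\delta_n1$, and observe that $b_na_n=\delta_n1$.

\subsection{Algebras of continuous functions}
For a locally compact space $X$ we write $\dim X\le1$ when every compact subset of $X$ has covering dimension at most one. The empty space is allowed.

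\begin{theorem}[Kania--Ma\'slany {\cite[Theorem C]{km}}]\label{kmthm}
Let $X$ be compact. If $C(X)$ has open multiplication, then $\dim X\le1$. Conversely, the algebras $C(X)$ with $\dim X\le1$ satisfy Lemma~\ref{scale}\textup{(ii)} with a common constant $C$.
\end{theorem}

\begin{corollary}\label{czero}
Let $X$ be locally compact. If $C_0(X)$ has open multiplication, then $\dim X\le1$. If $\dim X\le1$, then $C_0(X)$ has uniformly open multiplication.
\end{corollary}

\begin{proof}
The first assertion holds because $C(F)$ is a quotient of $C_0(X)$ for each compact $F\subseteq X$. For the second, let $a,b,h\in C_0(X)$, $\|h\|\le1$ and $\eta>0$. Choose a continuous, compactly supported $\varphi\colon X\to[0,1]$ that equals $1$ wherever $\max\{|a|,|b|,|h|\}\ge\eta$. Solve \eqref{main} on the support of $\varphi$ with $|u|,|v|\le C$. The functions $\varphi u,\varphi v$, extended by zero, belong to $C_0(X)$ and solve \eqref{main} where $\varphi=1$. At the remaining points of the support we have $|a|,|b|,|h|<\eta$, hence $|uv|\le(1+2C)\eta$. The error in \eqref{main} is thus at most $(4C+2)\eta$ everywhere, and Lemma~\ref{scale} applies.
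\end{proof}

\subsection{C*-algebras}
We refer to \cite{pe} for Kadison's transitivity theorem, quasi-central approximate units and norm-preserving lifts from quotients. We shall also use the standard fact that, in a C*-algebra $A$,
\begin{equation}\label{order}
0\le d\le c\quad\Longrightarrow\quad d\in\overline{\{g^*cg\colon g\in A\}}.
\end{equation}
Indeed, $g=(c+\eta)^{-1/2}d^{1/2}$ satisfies $\|d-g^*cg\|=\eta\|(c+\eta)^{-1/2}d(c+\eta)^{-1/2}\|\le\eta$.

A C*-algebra $A$ is \emph{stable} if $A\cong A\otimes\mathcal K(\ell_2)$, and \emph{$\sigma$-unital} if it has a countable approximate unit.

\begin{theorem}[Hjelmborg--R{\o}rdam {\cite[Theorem 2.1]{hr}}]\label{hrthm}
Let $A$ be a $\sigma$-unital C*-algebra. Suppose that for every $c\in A_+$ and $\eps>0$ there is $w\in A$ with $\|w^*w-c\|<\eps$ and $\|(w^*w)(ww^*)\|<\eps$. Then $A$ is stable.
\end{theorem}

\section{Pairs at which multiplication is open}\label{pairs}

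The next identity plays the part of a Schur complement, but it requires no idempotents.

\begin{lemma}\label{identity}
Let $A$ be a Banach algebra, $a,b,u,v\in A$ and $s,t\in A^\sharp$. Suppose that $y=(1+us)^{-1}$ and $z=(1+tv)^{-1}$ exist in $A^\sharp$. Then
\begin{equation}\label{schur}
y(av+ub+uv)z=avz+yub+yu(1-sa-bt)vz.
\end{equation}
\end{lemma}

\begin{proof}
We have $y=1-yus$ and $z=1-tvz$. Hence $yavz=avz-yu(sa)vz$ and $yubz=yub-yu(bt)vz$. Add these two equalities and then add $yuvz$ to both sides.
\end{proof}

When $sa+bt=1$, the quadratic term disappears and we obtain a converse to \eqref{graves}.

\begin{proposition}\label{submersion}
Let $A$ be a unital Banach algebra and let $a,b\in A$ satisfy $Aa+bA\ni1$. Then multiplication is open at $(a,b)$ if and only if $aA+Ab=A$.
\end{proposition}

\begin{proof}
Suppose that multiplication is open at $(a,b)$, and take $s,t$ with $sa+bt=1$. Fix $\eps>0$ so small that for $\|u\|,\|v\|\le\eps$ the elements $y,z$ of Lemma~\ref{identity} exist and lie within $1/5$ of the identity. Let $\delta$ correspond to $\eps$, and define $T\colon A\oplus A\to A$ by $T(p,q)=ap+qb$.

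Given $h$ with $\|h\|=\delta$, solve \eqref{main} with $\|u\|,\|v\|\le\eps$. By \eqref{schur} we have $yhz=T(vz,yu)$. Moreover, $\|vz\|,\|yu\|\le2\eps$ and $\|yhz-h\|\le\delta/2$. By homogeneity, each $h\in A$ lies within $\|h\|/2$ of some $T(p,q)$ with $\|p\|,\|q\|\le2\eps\|h\|/\delta$. Repeating this with the successive errors and summing a geometric series, we see that $T$ is onto. The converse is \eqref{graves}.
\end{proof}

In general, the identity forces certain elements to factor approximately through $1-sa-bt$.

\begin{proposition}\label{through}
Let $A$ be a Banach algebra whose multiplication is open at $(a,b)$. Let $s,t\in A^\sharp$ and $r=1-sa-bt$. If $c,d\in A$ satisfy $ca=bd=0$, then
\[
cxd\in\overline{\{prq\colon p,q\in A\}}\qquad(x\in A).
\]
\end{proposition}

\begin{proof}
There are $u_n,v_n\to0$ and $\delta_n>0$ with $av_n+u_nb+u_nv_n=\delta_nx$. For large $n$ the corresponding elements $y_n,z_n$ exist, and they tend to $1$. Multiplying \eqref{schur} by $c$ on the left and by $d$ on the right gives
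\[
cy_nxz_nd=(\delta_n^{-1}cy_nu_n)\,r\,(v_nz_nd).
\]
The left-hand side converges to $cxd$.
\end{proof}

\section{The results}

\subsection{Unital algebras with open multiplication}

\begin{theorem}\label{radical}
Let $A$ be a unital Banach algebra with open multiplication. Then every inner derivation of $A$ is a quasi-nilpotent operator, and $A/\operatorname{rad}A$ is commutative.
\end{theorem}

\begin{proof}
Fix $x\in A$. If $\lambda\neq\mu$ are scalars, then $1$ is a linear combination of $x-\lambda$ and $x-\mu$. Proposition~\ref{submersion} therefore gives
\[
(x-\lambda)A+A(x-\mu)=A\qquad(\lambda\ne\mu).
\]
The rest is standard spectral theory. Let $L,R$ be the commuting operators on $A^*$ adjoint to left and right multiplication by $x$. The adjoint of a surjection is bounded below, so for $\lambda\ne\mu$ there is $\gamma>0$ with
\begin{equation}\label{below}
\|(L-\lambda)\varphi\|+\|(R-\mu)\varphi\|\ge\gamma\|\varphi\|\qquad(\varphi\in A^*).
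\end{equation}
The same inequality holds for the induced operators on $Y=\ell_\infty(A^*)/c_0(A^*)$.

Suppose that $L-R$ is not quasi-nilpotent. A point $\nu\ne0$ of maximal modulus in its spectrum is an approximate eigenvalue, so the kernel $Y_0$ of $L-R-\nu$ in $Y$ is non-zero. This closed subspace is invariant under $L$. Let $\lambda$ be an approximate eigenvalue of $L|_{Y_0}$ and put $\mu=\lambda-\nu$. On $Y_0$ we have $R-\mu=L-\lambda$, which contradicts \eqref{below}. Thus $L-R$ is quasi-nilpotent, and so is the derivation $D_x\colon g\mapsto xg-gx$, of which it is the adjoint.

Now let $M$ be a maximal left ideal, and suppose that the simple Banach module $A/M$ contains linearly independent vectors $\xi,\zeta$. By the density theorem for complex Banach algebras \cite[\S24--25]{bd}, there are $x,g\in A$ with $x\xi=0$, $x\zeta=\zeta$ and $g\xi=\zeta$. Then $D_x^n(g)\xi=x^ng\xi=\zeta$ for all $n$, although $\|D_x^n\|\to0$. Hence all simple modules are one-dimensional, and every commutator lies in the radical.
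\end{proof}

\begin{corollary}
A semisimple unital Banach algebra with open multiplication is commutative.
\end{corollary}

\begin{remark}
Openness does not imply semisimplicity. Consider $\mathbb C[\tau]/(\tau^2)$. By \eqref{graves} it suffices to check openness at pairs $(p_0\tau,q_0\tau)$, where $p_0,q_0\in\mathbb C$. Fix non-zero scalars $p,q$ close to $p_0,q_0$. The equation $(\alpha+p\tau)(\beta+q\tau)=h_0+h_1\tau$ holds when $\alpha q$ and $\beta p$ are the roots of $\lambda^2-h_1\lambda+pqh_0$, and these roots tend to $0$ with $h_0,h_1$. So multiplication in this algebra is open.
\end{remark}

\subsection{Uniformly open multiplication in unital and in commutative algebras}

\begin{theorem}\label{uniform}
Let $A$ be a Banach algebra that is unital or commutative. Then $A$ has uniformly open multiplication if and only if it is isomorphic to $C_0(X)$ for a locally compact space $X$ with $\dim X\le1$. In the unital case $X$ is compact.
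\end{theorem}

We first reduce the unital case to the commutative one.

\begin{proposition}\label{commutative}
A unital Banach algebra with uniformly open multiplication is commutative.
\end{proposition}

\begin{proof}
Let $A$ be such an algebra and let $C$ be as in Lemma~\ref{scale}(ii). We claim that $x^2=0$ implies $x=0$. For $g\in A$ we have $x(xg)=0$, so $xgx=0$ by Proposition~\ref{known}. Given $n\in\mathbb N$, find $u,v$ of norm at most $C$ with $(nx+u)v=1$. By Proposition~\ref{known} again, $v(nx+u)=1$. Therefore
\[
nx=nxv(nx+u)=n^2xvx+(nxv)u=(1-uv)u.
\]
Thus $n\|x\|\le C(1+C^2)$ for all $n$, which proves the claim.

The claim also applies to an ultrapower of $A$ along a free ultrafilter on $\mathbb N$. Consequently there is no sequence of unit vectors $x_n\in A$ with $x_n^2\to0$; that is, $\|x\|^2\le K\|x^2\|$ for some $K$ and all $x\in A$. By iteration, $\|x\|$ is at most $K$ times the spectral radius of $x$. Hence $A$ is semisimple, and it is commutative by Theorem~\ref{radical}. (One could also finish by invoking the Hirschfeld--\.Zelazko theorem \cite{hz}.)
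\end{proof}

In the second step of the next proof we construct bounded approximations to indicator functions. The idea that such approximations force an algebra to contain all continuous functions goes back to Katznelson and to Bade and Curtis \cite{bc}.

\begin{proposition}\label{gelfand}
Let $A$ be a commutative Banach algebra with uniformly open multiplication, and let $X$ be its character space. Then the Gelfand transform $a\mapsto\hat a$ is an isomorphism of $A$ onto $C_0(X)$.
\end{proposition}

\begin{proof}
Let $C$ be as in Lemma~\ref{scale}(ii). Taking $b=0$, for all $a,h\in A$ we obtain $u,v\in A$ with
\begin{equation}\label{onesided}
(a+u)v=h,\qquad\|u\|,\|v\|\le C\|h\|^{1/2}.
\end{equation}
In particular, every element of $A$ is a product.\smallskip

\emph{Step 1. With $K=4C^2(1+C^2)$ we have}
\begin{equation}\label{mult}
\|ah\|\le K\|\hat a\|_\infty\|h\|\qquad(a,h\in A).
\end{equation}
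Put $N(a)=\sup\{\|ah\|\colon\|h\|\le1\}$. If $\|h\|\le1$ and $u,v$ are as in \eqref{onesided}, then $\|av\|=\|h-uv\|\le1+C^2$ and $ah=a^2v+u(av)$. Hence $N(a)\le CN(a^2)+C(1+C^2)$. Replacing $a$ by $\rho a$ yields
\[
\rho N(a)\le C\rho^2N(a^2)+C(1+C^2)\qquad(\rho>0),
\]
and so $N(a)^2\le KN(a^2)$. Iterating, we get $N(a)\le K\|a^{2^n}\|^{2^{-n}}$ for every $n$, and \eqref{mult} follows from the spectral radius formula. If $X$ is empty, then \eqref{mult} shows that all products vanish, so $A=\{0\}$. From now on we assume that $X$ is non-empty.\smallskip

\emph{Step 2. The uniform closure $B$ of $\{\hat a\colon a\in A\}$ is $C_0(X)$.}
Let $\mu$ be a complex regular Borel measure on $X$ that annihilates $B$. Fix $f,h\in A$ with $\|h\|\le1$, and fix $\theta\in\mathbb R$. Apply \eqref{onesided} to $a_n=\exp(n(f-\theta))h\in A$ and $h$. This gives $u_n,v_n$ of norm at most $C$ such that
\[
g_n:=a_nv_n=h-u_nv_n,\qquad\|g_n\|\le1+C^2.
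\]
Let $\omega\in X$. If $\re\hat f(\omega)<\theta$ or $\hat h(\omega)=0$, then $\hat a_n(\omega)\to0$, and so $\hat g_n(\omega)\to0$. If $\re\hat f(\omega)>\theta$ and $\hat h(\omega)\ne0$, then $|\hat a_n(\omega)|\to\infty$. Since $(g_n)$ is bounded, $\hat v_n(\omega)\to0$, and so $\hat g_n(\omega)\to\hat h(\omega)$.

For all but countably many $\theta$ the set $\{\re\hat f=\theta\}$ is $|\mu|$-null. For such $\theta$, dominated convergence gives
\[
\int_{\{\re\hat f>\theta\}}\hat h\,d\mu=\lim_{n\to\infty}\int\hat g_n\,d\mu=0.
\]
Integrating over $-\|f\|\le\theta\le\|f\|$, we obtain $\int(\re\hat f+\|f\|)\hat h\,d\mu=0$, whence $\int(\re\hat f)\hat h\,d\mu=0$. By the Hahn--Banach theorem, $(\re\hat f)\hat h\in B$.

Thus the closed algebra $\{\varphi\in C_0(X)\colon\varphi B\subseteq B\}$ contains every Gelfand transform together with its complex conjugate. By the Stone--Weierstrass theorem it equals $C_0(X)$. So $B$ is a closed ideal of $C_0(X)$ without common zeros, that is, $B=C_0(X)$.\smallskip

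\emph{Step 3. For each compact $F\subseteq X$ there is $h\in A$ with $|\hat h|\ge1$ on $F$ and $\|h\|\le M:=4K^2C^2+1$.}
Let $m$ be the infimum of the norms of all $h\in A$ with $|\hat h|\ge1$ on $F$. It is finite by Step 2. Take any such $h$ and write $h=uv$ with $\|u\|,\|v\|\le C\|h\|^{1/2}$. On $F$ the functions $\hat u,\hat v$ do not vanish and $|\hat u|+|\hat v|\ge2$. By Tietze's theorem and Step 2, there are $p,q\in A$ with $\|\hat p\|_\infty,\|\hat q\|_\infty\le1$ such that $\hat p$ and $\hat q$ approximate $|\hat u|/\hat u$ and $|\hat v|/\hat v$ on $F$ as closely as we please. We may therefore arrange that $|\hat p\hat u+\hat q\hat v|\ge1$ on $F$. By \eqref{mult},
\[
m\le\|pu+qv\|\le2KC\|h\|^{1/2}.
\]
Taking the infimum over $h$ gives $m\le2KCm^{1/2}$, so $m<M$.\smallskip

\emph{Step 4. We have $\|a\|\le K^2M\|\hat a\|_\infty$ for all $a\in A$.}
Write $a=uv$, let $\eta>0$, and apply Step 3 to $F=\{|\hat u|\ge\eta\}$ to obtain $h$. As before, choose $p\in A$ with $\|\hat p\|_\infty\le1$ and $|\hat p\hat h-1|\le\eta$ on $F$. The element $e=ph$ satisfies $\|e\|\le KM$ by \eqref{mult}, and hence
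\[
\|\hat u-\hat e\hat u\|_\infty\le\eta\max\{\|u\|,1+KM\}.
\]
Two more applications of \eqref{mult} give
\[
\|a\|\le\|ae\|+\|(u-eu)v\|\le K^2M\|\hat a\|_\infty+K\eta\max\{\|u\|,1+KM\}\|v\|.
\]
Let $\eta\to0$. Thus the Gelfand transform is bounded below, and by Step 2 it is onto.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{uniform}]
If $A$ has uniformly open multiplication, then $A\cong C_0(X)$ by Propositions~\ref{commutative} and~\ref{gelfand}, and $\dim X\le1$ by Corollary~\ref{czero}. The converse also follows from Corollary~\ref{czero}.
\end{proof}

In particular, multiplication in a unital or commutative Banach algebra is never uniformly open unless the norm is equivalent to the spectral radius. This excludes the complex algebra ${\rm BV}[0,1]$, which was suggested as a likely example in \cite{dk}. No proper uniform algebra has uniformly open multiplication either. The next observation shows that some hypothesis on $A$ is needed in Theorem~\ref{uniform}.

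\begin{proposition}
Every Banach algebra embeds isometrically into a Banach algebra with uniformly open multiplication.
\end{proposition}

\begin{proof}
Let $Y=\ell_2(A^\sharp)$, let $P_n$ be the projection onto the first $n$ coordinates, and let $B$ be the closure of $\bigcup_nP_n\mathcal B(Y)P_n$. The left regular representation embeds $A$ isometrically into $P_1\mathcal B(Y)P_1$. Let $V\in B$ carry the first block of $n$ coordinates onto the second, let $W\in B$ carry it back, and let each vanish on the other coordinates. If $a,b,h\in P_n\mathcal B(Y)P_n$, then $u=hW$ and $v=V$ satisfy $av=ub=0$ and $uv=h$. By density, $B$ satisfies Lemma~\ref{scale}(iii) with $C=1$.
\end{proof}

\subsection{C*-algebras}
The last proof moved a factorisation of $h$ to a place where $a$ and $b$ vanish. We shall see that in C*-algebras this is the only source of non-commutative examples.

\begin{definition}
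A positive element $c$ of a C*-algebra $A$ is \emph{displaceable} if for all $a\in A$ and $\eps>0$ there is $w\in A$ with $\|w^*w-c\|<\eps$ and $\|aw\|<\eps$.
\end{definition}

Taking $a=(\sum_ia_i^*a_i)^{1/2}$, one may make finitely many products $a_iw$ small at once. In a unital C*-algebra only $0$ is displaceable.

\begin{theorem}\label{cstar}
Let $A$ be a C*-algebra and let $I$ be the closed ideal generated by its commutators, so that $A/I=C_0(X)$, where $X$ is the character space of $A$. The following are equivalent:
\begin{enumerate}
\item[(i)] $A$ has open multiplication;
\item[(ii)] $A$ has uniformly open multiplication;
\item[(iii)] $\dim X\le1$ and every positive element of $I$ is displaceable in $A$.
\end{enumerate}
\end{theorem}

The proof requires two lemmas.

\begin{lemma}\label{ideal}
In a C*-algebra $A$, the set $J=\{x\in A\colon x^*x\text{ is displaceable}\}$ is a closed two-sided ideal, and its positive elements are displaceable.
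\end{lemma}

\begin{proof}
Let $P$ be the set of displaceable elements. It is closed and invariant under positive scalars. Replacing $w$ by $wg$ shows that $g^*Pg\subseteq P$ for $g\in A$. By \eqref{order}, the relations $0\le d\le c\in P$ then imply $d\in P$.

Next, let $c_1,c_2\in P$, $a\in A$ and $\eps>0$. Choose $w_1$ for $c_1$. Then choose $w_2$ for $c_2$ so that both $\|aw_2\|<\eps$ and $\|w_1^*w_2\|<\eps$. The sum $w=w_1+w_2$ satisfies $\|w^*w-c_1-c_2\|<4\eps$ and $\|aw\|<2\eps$. Thus $P+P\subseteq P$.

Since $(x+x')^*(x+x')\le2x^*x+2x'^*x'$ and $(gx)^*(gx)\le\|g\|^2x^*x$, these properties show that $J$ is a closed two-sided ideal. If $c\in J_+$, then $c^{1/2}\in J$, so $c\in P$.
\end{proof}

\begin{lemma}\label{square}
Let $A$ be a C*-algebra with open multiplication. If $x\in A$ and $x^2=0$, then $x^*x$ is displaceable.
\end{lemma}

\begin{proof}
For $\eta>0$ choose continuous functions $\varphi_\eta,\psi_\eta\colon[0,\infty)\to[0,1]$ such that $\varphi_\eta(0)=0$, $\varphi_\eta=1$ on $[\eta,\infty)$, $\psi_\eta=0$ on $[0,\eta]$ and $\psi_\eta=1$ on $[2\eta,\infty)$. Fix $a_0\in A$ and $\eps>0$, and set
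\[
k=\varphi_\eps(|a_0|)\in A,\qquad r=1-k^2\in A^\sharp.
\]
Since $(|a_0|-\eps)_+r=0$, we have
\begin{equation}\label{tail}
\|a_0w\|=\big\||a_0|w\big\|\le\eps\|w\|\qquad(w\in rA).
\end{equation}

We claim that $x$ lies in the closure of $\{prq\colon p,q\in A\}$. For $\eta>0$ put
\[
f_1=\varphi_\eta(xx^*),\quad f_2=\varphi_\eta(x^*x),\quad c=\psi_\eta(xx^*),\quad d=\psi_\eta(x^*x).
\]
Then $c(1-f_1)=0$ and $(1-f_2)d=0$. Moreover, $f_2f_1=0$ because $x^2=0$. Define
\[
a=(1-f_1)k,\qquad b=k(1-f_2),\qquad s=kf_2,\qquad t=k.
\]
These elements of $A$ satisfy $ca=bd=0$ and
\[
sa+bt=kf_2k+k(1-f_2)k=k^2=1-r.
\]
By Proposition~\ref{through}, $cxd$ belongs to the closure in question. As $\eta\to0$, the element $cxd=x\psi_\eta(x^*x)^2$ tends to $x$, while $r$ stays fixed. This proves the claim.

Choose $p,q\in A$ with $\|(prq)^*(prq)-x^*x\|<\eps$. We have $(prq)^*(prq)\le w_0^*w_0$, where $w_0=\|p\|rq$. By \eqref{order} there is $g\in A$ such that $w=w_0g$ satisfies $\|w^*w-x^*x\|<\eps$. Since $w\in rA$, inequality \eqref{tail} gives $\|a_0w\|\le\eps(\|x\|^2+\eps)^{1/2}$. As $\eps$ was arbitrary, $x^*x$ is displaceable.
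\end{proof}

\begin{proof}[Proof of Theorem~\ref{cstar}]
It is clear that (ii) implies (i).\smallskip

(i)$\Rightarrow$(iii). The quotient $C_0(X)$ has open multiplication, so $\dim X\le1$ by Corollary~\ref{czero}. By Lemma~\ref{square}, the ideal $J$ from Lemma~\ref{ideal} contains every element with square zero. Let $\pi$ be an irreducible representation of $A$ whose space contains orthonormal vectors $\xi,\zeta$. Kadison's transitivity theorem provides $p=p^*$ and $q$ in $A$ with $\pi(p)\xi=\xi$, $\pi(p)\zeta=-\zeta$ and $\pi(q)\zeta=\xi$. Then $x=p_+qp_-$ has square zero and $\pi(x)\zeta=\xi$, so $\pi$ does not vanish on $J$. Hence all irreducible representations of $A/J$ are one-dimensional. It follows that $A/J$ is commutative, so $I\subseteq J$, and (iii) holds.\smallskip

(iii)$\Rightarrow$(ii). By Corollary~\ref{czero}, $A/I$ satisfies Lemma~\ref{scale}(ii) with some constant $C$. Let $a,b,h\in A$ with $\|h\|\le1$. Lifting a solution from $A/I$, we find $u,v\in A$ of norm at most $C$ with
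\[
g:=av+ub+uv-h\in I.
\]
We first replace $g$ by an error whose norm is bounded independently of $a$ and $b$. Let $(e_\lambda)$ be an approximate unit of $I$ consisting of positive contractions that is quasi-central in $A$. Put $m_\lambda=1-e_\lambda$ and
\[
k_\lambda=ab+h-(a+m_\lambda u)(b+m_\lambda v)\in I.
\]
Using quasi-centrality and $m_\lambda g\to0$, we obtain
\[
k_\lambda=h-m_\lambda(av+ub)-m_\lambda^2uv+o(1)=e_\lambda h+e_\lambda m_\lambda uv+o(1),
\]
where $o(1)$ tends to zero in norm. We may thus fix $\lambda$ with $\|k_\lambda\|\le M:=2+C^2$. Writing $a_1=a+m_\lambda u$, $b_1=b+m_\lambda v$ and $k=k_\lambda$, we have $ab+h=a_1b_1+k$.

Let $0<\eta<1$ and take a positive contraction $e\in I$ with $\|ke-k\|<\eta$. Since $e$ is displaceable, there is $w\in A$ such that $\|w^*w-e\|$, $\|a_1w\|$ and $\|b_1^*w\|$ are all less than $\eta$. In particular, $\|w\|\le2$. The difference
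\[
(a_1+kw^*)(b_1+w)-(ab+h)=a_1w+kw^*b_1+k(w^*w-e)+(ke-k)
\]
has norm at most $(2+2M)\eta$. The two factors lie within $C+2M$ of $a$ and $b$, respectively. Hence Lemma~\ref{scale}(iii) holds with the constant $C+2M$.
\end{proof}

\begin{corollary}\label{stable}
Every stable C*-algebra has uniformly open multiplication. Conversely, a $\sigma$-unital C*-algebra with open multiplication and no characters is stable.
\end{corollary}

\begin{proof}
If $A$ is stable, then it has no characters, and its multiplier algebra contains isometries $S_n$ with $aS_n\to0$ for every $a\in A$. The elements $w=S_nc^{1/2}$ show that each $c\in A_+$ is displaceable, so Theorem~\ref{cstar} applies.

Conversely, if $A$ has open multiplication and no characters, then $I=A$, so every $c\in A_+$ is displaceable. Taking $a=c$ in the definition gives $w_n$ with $w_n^*w_n\to c$ and $cw_n\to0$. Then $(w_n^*w_n)(w_nw_n^*)\to0$, and $A$ is stable by Theorem~\ref{hrthm}.
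\end{proof}

Thus a simple separable C*-algebra other than $\mathbb C$ has open multiplication exactly when it is stable. R{\o}rdam \cite{ro} constructed a simple separable C*-algebra $B$ that is not stable although $M_2(B)$ is. For this algebra, multiplication is uniformly open in $M_2(B)$ and fails to be open in $B$.

\subsection{Biduals, extensions and tensor products}\label{permanence}
Problem 2 in \cite[Section 5]{dk} asks whether open, uniformly open or weakly open multiplication is preserved by biduals, by extensions, or by projective tensor products. All nine questions have negative answers.

\begin{corollary}\leavevmode
\begin{enumerate}
\item[(i)] Multiplication is uniformly open in $\mathcal K(\ell_2)$, but it is not weakly open in the bidual $\mathcal B(\ell_2)$.
\item[(ii)] Multiplication is not weakly open in the Toeplitz algebra $\mathcal T$, although it is uniformly open in both $\mathcal K(\ell_2)$ and $\mathcal T/\mathcal K(\ell_2)=C(\mathbb T)$.
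\item[(iii)] Multiplication is uniformly open in $C[0,1]$, but it is not open in $C[0,1]\widehat\otimes C[0,1]$. It is weakly open in $\ell_1(\mathbb N_0)$, but not in $\ell_1(\mathbb N_0)\widehat\otimes\ell_1(\mathbb N_0)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The assertions about uniform openness follow from Corollary~\ref{stable} and Theorem~\ref{kmthm}.

For (i) and (ii), let $S$ be the unilateral shift. If $U$ is close to $S$ and $V$ is close to $S^*$, then $U$ and $V$ are Fredholm of indices $-1$ and $1$. So $UV$ has index zero and is not onto. An operator of index zero can be made invertible by an arbitrarily small perturbation of finite rank. Hence the set of these products $UV$ has empty interior, both in $\mathcal B(\ell_2)$ and in $\mathcal T$.

For (iii), the natural homomorphism $C[0,1]\widehat\otimes C[0,1]\to C([0,1]^2)$ has dense range, and invertible elements are not dense in $C([0,1]^2)$. So they are not dense in the tensor product, whose multiplication is therefore not open by Proposition~\ref{known}.

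Pairs of coprime polynomials are dense in $\ell_1(\mathbb N_0)\times\ell_1(\mathbb N_0)$, so \eqref{graves} shows that convolution in $\ell_1(\mathbb N_0)$ is weakly open. The tensor square is the algebra of absolutely convergent power series in $z_1,z_2$ on the closed bidisc. If $\|f-z_1\|,\|g-z_2\|<1/2$, then Brouwer's theorem applied to $(z_1-f,z_2-g)$ gives a common zero of $f$ and $g$ in the open bidisc. Thus $0$ is a critical value of $fg$. If the set of these products contained a ball around some $F$, then every sufficiently small complex number would be a critical value of $F$, contrary to Sard's theorem.
\end{proof}

\section{Open problems}
\begin{enumerate}
\item Is every unital Banach algebra with open multiplication commutative? By Theorem~\ref{radical}, all commutators in a counterexample would lie in the radical.
\item Must a uniform algebra with open multiplication be self-adjoint? Theorem~\ref{uniform} gives a positive answer when multiplication is uniformly open.
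\item Is there an analogue of Theorem~\ref{cstar} for Banach algebras with a bounded approximate identity? In particular, for which Banach spaces $E$ is multiplication open in $\mathcal K(E)$?
\end{enumerate}

\end{document}
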